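\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,parskip,hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{The competitive limit of mean field games of production}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Chan--Sircar mean field game for an exhaustible resource, with noisy reserves and exit at depletion, as the competition parameter $\varepsilon$ tends to infinity at fixed market size.
We prove that the equilibrium price converges uniformly to Hotelling's price path, and we find the exact order of the error for every distribution of reserves with finite mean.
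It is comparable to $(\sigma/\varepsilon)^{2/3}$, where $\sigma$ is the noise level, plus the reserves held by the largest fraction $1/\varepsilon$ of the producers.
As a consequence, a Cournot oligopoly of $N$ firms with privately observed reserves becomes competitive at the rate $N^{-2/3}$ when the reserves have a third moment, and never at the classical rate $1/N$.
We also identify the limit of the individual strategies.
The proofs rest on a priori estimates that are uniform in $\varepsilon$ and $\sigma$ and remain valid as the population dies out.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the following forward-backward system, posed for $x>0$ and $t>0$:
\begin{equation}\label{system}
\begin{cases}
\begin{array}{ll}
(i)&\displaystyle u_t+\frac{\sigma^2}{2}u_{xx}-ru+\frac{\delta}{2}q^2=0,\qquad q:=\frac{1}{\delta}\big(p(t)-u_x\big)_+,\\[6pt]
(ii)&\displaystyle m_t-\frac{\sigma^2}{2}m_{xx}-(qm)_x=0,\\[6pt]
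(iii)&\displaystyle Q(t):=\int_0^\infty q(x,t)m(x,t)\dd x=D\big(p(t)\big),\\[8pt]
(iv)&m(\cdot,0)=m_0,\qquad u(0,t)=m(0,t)=0,\qquad u\text{ bounded}.
\end{array}
\end{cases}
\end{equation}
The unknowns are $u$, $m$ and $p$.
The constants $\sigma,r,\delta$ are positive, $m_0$ is a probability measure on $(0,\infty)$ with finite mean $R_0$, and the demand function satisfies
\begin{equation}\label{demand}
D\in C^1([0,1]),\qquad D(1)=0,\qquad 0<\gamma_0\le -D'\le\gamma_1 .
\end{equation}

System \eqref{system} describes a continuum of producers of an exhaustible resource \cite{GLL,CS15,CS17}.
A producer who holds the reserve $x$ extracts at the rate $q(x,t)$, receives $p(t)-\delta q/2$ per unit, and exits when the reserve is gone.
The reserves are subject to independent Brownian shocks, $m$ is their density, and the market price $p$ equates supply with demand.
The number
\[
\varepsilon:=2/\delta
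\]
is the competition parameter of Chan and Sircar \cite{CS15}.
Indeed, if $D(p)=1-p$ and all quantities of the good ($x$, $q$, $Q$ and $\sigma$) are divided by $\varepsilon$, the price received becomes their $1-q-\varepsilon Q$.
For each fixed $\varepsilon$ the two models are therefore the same.
The units of \eqref{system} keep the size of the market fixed as $\varepsilon$ varies.
In the original units total demand would tend to zero as $\varepsilon\to\infty$.

The parameter $\varepsilon$ is meant to interpolate between monopoly and perfect competition.
The monopoly end is well understood.
Chan and Sircar expand the solution in powers of $\varepsilon$.
Graber and Laurel \cite{GL}, whose work is our starting point, justify this expansion to every order for a finite horizon variant of the model.
The competitive end is singular.
At $\delta=0$ the profit is linear in $q$ and the Hamiltonian degenerates.
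Graber and Sircar \cite[Section 1]{GS} set this case aside because it formally leads to bang-bang strategies.
It is nevertheless the benchmark of the economic theory.
According to Hotelling \cite{Hot}, the competitive price grows at the rate of interest and reaches the choke price just as the resource runs out:
\begin{equation}\label{hotelling}
p_H(t):=\min\big\{1,e^{r(t-T_H)}\big\},\qquad\text{where}\quad\int_0^{T_H}D(e^{-rs})\dd s=R_0 .
\end{equation}
This raises three questions.
Does the game recover Hotelling's rule as $\varepsilon\to\infty$?
If so, how fast?
And what do individual producers do in the limit?

We answer all three.
The price converges uniformly to $p_H$, and Theorem \ref{thm:main} bounds the error above and below by multiples of one explicit quantity.
For fixed $\sigma$ and light-tailed reserves the error has order exactly $\varepsilon^{-2/3}$.
In contrast with \cite{GL}, there is thus no Taylor expansion in the uniform norm at the competitive end, not even to first order in $1/\varepsilon$.
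The strategies do not become bang-bang.
They converge to a continuous feedback, which divides Hotelling's output among the producers with the least quadratic effort (Theorem \ref{thm:limit}).

The exponent $2/3$ has the following heuristic explanation.
At a time $y$ before $T_H$, total output is of order $y$.
Because of the noise, a typical survivor holds a reserve of order $\sigma\sqrt y$, and so produces at a rate of order $\sigma/\sqrt y$.
The surviving mass is then of order $y^{3/2}/\sigma$.
The survivors regain market power when this mass falls to $\delta$, which happens at $y\approx(\sigma\delta)^{2/3}$.

The main technical contribution is an a priori estimate that bounds total output by the surviving mass, uniformly in $\delta$ and $\sigma$ (Proposition \ref{prop:key}).
It has three ingredients:
(1) an exact differential equation for the price, in which exit appears as a boundary term;
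(2) barriers for $q(0,t)$ and $q_x$, the second in the spirit of Oleinik's one-sided estimate;
and (3) a ninth-moment estimate for the production rate of the survivors.
The barriers depend sublinearly on the quantity being estimated, which allows us to close the forward-backward loop without a smallness condition on the coupling.

Mean field games originate in \cite{LL,HMC}, and the underlying game with finitely many producers is studied in \cite{HHS}.
Well-posedness for versions of \eqref{system} with fixed $\varepsilon$ is proved in \cite{GB,GM,GIN,GS,CLT}.
We include a proof because we need an infinite horizon, general data, and the fact that the constraint $q\geq0$ is never active.
The closest work on the structure of equilibria is that of Graewe, Horst and Sircar \cite{GHS}, who solve the game in closed form when $\sigma=0$ and demand is linear.
Our equation \eqref{eq:Q} extends the differential equation in their Corollary 3.6.
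Noise adds a boundary term, and the equation is no longer closed.
Deterministic oligopolies are treated in \cite{LS,Lou}.
The observation that reserve uncertainty need not alter Hotelling's rule in a competitive market goes back to Pindyck \cite{Pin}.
Our limit problem is a price formation game in the sense of \cite{GSa}, with absorption, and is a discounted relative of the Schr\"odinger problem \cite{Leo}.
To our knowledge, the limit $\varepsilon\to\infty$ of the stochastic game has not been analyzed before.

After fixing notation, we state the results.
Section \ref{sec:apriori} contains the a priori estimates, and Section \ref{sec:existence} proves existence and uniqueness.
Section \ref{sec:main} establishes the rate of convergence, and Section \ref{sec:limit} identifies the limiting strategies.
Standard facts about a single producer are collected in Appendix \ref{app}.

\subsection{Notation}

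Let $W$ be a Brownian motion on a filtered probability space, and let $X_0$ be $\mathcal F_0$-measurable with law $m_0$.
A \emph{control} is a progressively measurable, locally integrable process $\alpha\ge0$ that vanishes after the first time $\tau$ at which
\[
X_t=X_0-\int_0^t\alpha_s\dd s+\sigma W_{t\wedge\tau}
\]
reaches $0$.
Every control satisfies the budget identity
\begin{equation}\label{budget}
X_0=\E\Big[X_t+\int_0^t\alpha_s\dd s\,\Big|\,X_0\Big].
\end{equation}
For a measurable price $p:[0,\infty)\to[0,1]$, the effort and the profit are
\[
\cE(\alpha):=\E\int_0^\infty e^{-rt}\alpha_t^2\dd t,\qquad
J_p(\alpha):=\int_0^\infty e^{-rt}p(t)\,\E\alpha_t\dd t-\frac\delta2\cE(\alpha).
\]
By Lemma \ref{lem:single}, the value function $u$ solves \eqref{system}(i), is concave in $x$, and satisfies $0\le u_x\le1$.
The unique optimal control is the feedback $q(X_t,t)\one_{t<\tau}$.
Unless stated otherwise, $X$ denotes the optimal process and $m(\cdot,t)$ its law on $\{\tau>t\}$, so that (ii) holds.
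We call $p$ an \emph{equilibrium} if (iii) holds for almost every $t$.
An equilibrium is \emph{regular} if $p$ is continuous on $[0,\infty)$, locally H\"older continuous on $(0,\infty)$, and $p(t)\ge u_x(0,t)$ for all $t$.

We write $\cL:=\partial_t+\frac{\sigma^2}{2}\partial_{xx}-q\,\partial_x$ and
\[
\eta(t):=\PP(\tau>t),\qquad \mu(t):=-\eta'(t),\qquad R(t):=\E X_t,\qquad b(t):=q(0,t).
\]
The surviving mass $\eta$ is positive, and $\mu$ is continuous for $t>0$ (Lemma \ref{lem:mass}).

Let $x^*$ be the nonincreasing function on $(0,1)$ whose law under Lebesgue measure is $m_0$.
For $0<a\le1$ define
\begin{equation}\label{def:omega}
K(a):=\int_0^a x^*(s)\dd s,\qquad \omega(a):=K(a)+(\sigma a)^{2/3}.
\end{equation}
Thus $K(a)$ is the amount initially held by the largest fraction $a$ of the producers.
The function $K$ is increasing and concave, $K(0+)=0$, and $K(a)\ge R_0a$.
For all events $G$ and all $\ell\geq0$,
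\begin{equation}\label{Kfacts}
\E[X_0;G]\le K(\PP(G)),\qquad
\E\big(X_0-K(a)/a\big)_+\le K(a)\le a\ell+\E(X_0-\ell)_+ .
\end{equation}
The middle inequality holds because $x^*\le K(a)/a$ on $(a,1)$.

We fix an arbitrary $\bar\sigma>0$ and assume $0<\sigma\le\bar\sigma$.
Unless stated otherwise, $c$, $C$ and $\delta_0$ are positive constants that depend only on $r,\gamma_0,\gamma_1,\bar\sigma$ and $m_0$.
We write $f\asymp g$ for $cg\le f\le Cg$.

\subsection{Statement of the main results}

\begin{theorem}\label{thm:exist}
For every $\delta>0$ there is a unique equilibrium $p=p_\delta$.
It is regular, nondecreasing, and of class $C^1$ on $(0,\infty)$.
Moreover $0<q(x,t)\le q^M(x)$ for $x\ge0$ and $t>0$, where $q^M$ is the optimal feedback of a monopolist, that is, for the price $p\equiv1$.
\end{theorem}

Chan and Sircar \cite{CS15} found by expansion and by numerical computation that competition slows production.
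The last inequality confirms this, relative to monopoly, for every $\varepsilon$.
Our main result is the following.

\begin{theorem}\label{thm:main}
For all $0<\sigma\le\bar\sigma$ and $0<\delta\le\delta_0$,
\begin{equation}\label{eq:main}
c\Big(K(\delta)+(\sigma\delta)^{2/3}\Big)\le\sup_{t\ge0}\big|p_\delta(t)-p_H(t)\big|\le C\Big(K(\delta)+(\sigma\delta)^{2/3}\Big).
\end{equation}
\end{theorem}

In particular, Hotelling's rule is recovered whenever $m_0$ has a finite mean.
Fix $\sigma$.
If $m_0$ has a finite third moment, then $K(\delta)\le C\delta^{2/3}$ by H\"older's inequality, and the error has order exactly $\varepsilon^{-2/3}$.
If $m_0$ has a Pareto tail of index $\kappa\in(1,3)$, the order is exactly $\varepsilon^{-(1-1/\kappa)}$.

The theorem also applies to finitely many sellers of a homogeneous good.
Let $N$ firms have independent copies $(X_0^i,W^i)$ of $(X_0,W)$.
Information is private: the control $\alpha^i$ is a nonanticipative function of $(X_0^i,W^i)$ alone.
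The price is $P^N_t:=1-\frac1N\sum_j\alpha^j_t$, and firm $i$ maximizes $\E\int_0^\infty e^{-rt}\alpha^i_tP^N_t\dd t$.

\begin{corollary}\label{cor:N}
For each $N\ge2$ this oligopoly has a unique symmetric Nash equilibrium.
Let $p_H$ be Hotelling's price for $D(p)=1-p$.
For fixed $\sigma$ and all large $N$,
\[
\sup_{t\ge0}\big|\E P_t^N-p_H(t)\big|\asymp\Big(\frac\sigma N\Big)^{2/3}+\frac1N\,\E\max_{i\le N}X_0^i .
\]
\end{corollary}

We make no claim about the game in which firms observe one another's reserves or the realized price.

Finally we turn to the strategies.
Let $Q_H:=D(p_H)$, and let $\cA_H$ be the set of controls with $\E\alpha_t=Q_H(t)$ for almost every $t$.
By \eqref{budget}, every $\alpha\in\cA_H$ has $\tau\le T_H$ and is optimal for the price $p_H$ when $\delta=0$.
Perfect competition therefore does not determine who produces.
The limit $\delta\to0$ does.

\begin{theorem}\label{thm:limit}
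Fix $\sigma$ and assume $\E X_0^2<\infty$.
\begin{enumerate}
\item[(a)] As $\delta\to0$, the equilibrium feedbacks $q_\delta$ converge locally uniformly on $[0,\infty)\times(0,T_H)$ to a continuous function $q_H$.
There is a continuous function $h_H$ such that $p_\delta'=rp_\delta-\delta h_H+o(\delta)$ locally uniformly on $(0,T_H)$.
\item[(b)] The feedback $q_H$ generates the unique minimizer of $\cE$ over $\cA_H$.
The law of the equilibrium reserve process converges in total variation to the law of the reserve process of this minimizer.
\item[(c)] If $\E X_0^3<\infty$, the surviving mass in the limit satisfies $\eta_H(t)\asymp(T_H-t)^{3/2}$ on $[0,T_H)$, with constants that may depend on $\sigma$.
\end{enumerate}
\end{theorem}

The second moment is necessary for the minimum in (b) to be finite, since \eqref{budget} gives $\E X_0^2\le C\cE(\alpha)$ on $\cA_H$.

\section{A priori estimates}\label{sec:apriori}

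We first derive an equation for the price, then construct barriers for $q$, and finally combine the two to estimate output in terms of the surviving mass.

\subsection{An equation for the price}

Set
\[
\gamma(t):=-D'(p(t)),\qquad g(t):=r\big(D(p(t))+p(t)\gamma(t)\big).
\]
By \eqref{demand}, $r\gamma_0\le g\le r\gamma_1$.
The next lemma is local in time, so that it can also be used in the existence proof.

\begin{lemma}\label{lem:price}
Let $p$ be a price.
Suppose that on an open interval in $(0,\infty)$ it is locally H\"older continuous, satisfies \eqref{system}(iii), and $p\ge u_x(0,\cdot)$.
Then on this interval $p$ is $C^1$ and nondecreasing, and the function
\[
h:=(rp-p')/\delta
\]
satisfies
\begin{gather}
(\eta+\delta\gamma)h=g-b\mu,\label{eq:h}\\
rQ-Q'=\eta h+b\mu=\frac{g\eta+\delta\gamma\,b\mu}{\eta+\delta\gamma},\label{eq:Q}\\
\cL q=rq-h,\qquad \sigma^2q_x(0,t)=b(t)^2,\qquad 0\le b\le Q/\eta.\label{eq:q}
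\end{gather}
\end{lemma}

\begin{proof}
By concavity, $q=(p-u_x)/\delta\ge b\geq 0$, and so $b\le Q/\eta$.
By Schauder estimates \cite[Chapter IV]{LSU}, $u$ is $C^{2,1}$ up to $x=0$, while $u_x$ and $u_{xx}$ are $C^{2,1}$ for $x>0$.
Evaluating (i) at $x=0$ gives the boundary condition in \eqref{eq:q}.
Differentiating (i) gives $\cL u_x=ru_x$.
Hence $e^{-rt}u_x(X_t,t)$, stopped at $\tau$, is a bounded martingale.
It follows that $V(t):=\int u_xm\dd x$ is $C^1$, with $V'=rV-u_x(0,t)\mu$.

Condition (iii) reads $p\eta-V=\delta D(p)$.
By the implicit function theorem $p$ is $C^1$, and
\[
(\eta+\delta\gamma)p'=p\mu+V'=rV+\delta b\mu\ge0 .
\]
Substituting $V=p\eta-\delta Q$ gives \eqref{eq:h}.
Since $rQ-Q'=rQ+\gamma p'=g-\delta\gamma h$, equation \eqref{eq:Q} follows.
Finally, $\cL q=(p'-ru_x)/\delta=rq-h$.
\end{proof}

Thus $\delta h$ is the deviation from Hotelling's rule.
For the rest of this section $p$ is a regular equilibrium.
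In particular $Q$ is nonincreasing.
By \eqref{eq:q}, the discounted production rate $A_t:=e^{-rt}q(X_t,t)$ satisfies
\begin{equation}\label{eq:A}
\mathrm dA_t=-e^{-rt}h(t)\dd t+\sigma e^{-rt}q_x(X_t,t)\dd W_t,\qquad t\le\tau .
\end{equation}
For fixed $\delta$ and $\sigma$, the functions $q$ and $q_x$ are bounded, and $h$ is integrable near $0$ by \eqref{eq:h}.
This justifies taking expectations below.

Let $t_\delta$ be the first time at which $\eta=\delta$, and let $t_*:=R_0/(2\gamma_1)$.

\begin{lemma}\label{lem:basic}
Let $\delta\le\delta_0$. Then $t_*\le t_\delta\le C$ and
\begin{equation}\label{eq:initial}
q(x,0)\le C(1+x).
\end{equation}
Moreover, with $\bar T:=t_\delta+Q(t_\delta)$,
\begin{equation}\label{eq:QR}
Q(t)\asymp\bar T-t\quad\text{and}\quad R(t)\le C\omega(\eta(t))\qquad\text{for }0\le t\le t_\delta .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Kfacts} and H\"older's inequality,
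\begin{equation}\label{eq:Rbound}
R(t)\le\E[X_0+\sigma W_t;\tau>t]\le K(\eta(t))+C\sigma\sqrt t\,\eta(t)^{2/3}.
\end{equation}
Since $R'=-Q\ge-\gamma_1$, we have $R(t_*)\ge R_0/2$.
Hence $\eta\ge c$ on $[0,t_*]$, and $t_\delta\ge t_*$ if $\delta_0$ is small.

As long as $\eta\ge\delta$, equation \eqref{eq:Q} and the bound $b\le Q/\eta$ give
\begin{equation}\label{eq:Qtwo}
c\le rQ-Q'\le C+C\,\frac{\delta\mu}{\eta^2}\,Q .
\end{equation}
Monotonicity and \eqref{budget} give $Q(t)\le R_0/t$.
Thus $Q'\le-c/2$ for $C\le t<t_\delta$, and $Q\ge0$ forces $t_\delta\le C$.
The bound on $R$ now follows from \eqref{eq:Rbound}.
Integrating the left inequality in \eqref{eq:Qtwo} against $e^{-rt}$ gives $Q(t)\ge c(\bar T-t)$.
The right inequality and Gronwall's lemma give $Q(t)\le C(\bar T-t)$, because $\int_0^{t_\delta}\delta\mu\eta^{-2}\dd t\le1$.

On $(0,t_*]$ we have $h\le g/\eta\le C$ and $b\le Q/\eta\le C$.
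For the process started at $x$, equation \eqref{eq:A} therefore gives
\[
\E_x[A_t;\tau>t]\ge\E_xA_{t\wedge\tau}-C\ge q(x,0)-C,\qquad t\le t_*.
\]
By \eqref{budget} the integral of the left side over $[0,t_*]$ is at most $x$. This proves \eqref{eq:initial}.
\end{proof}

\subsection{Barriers for the production rate}

\begin{lemma}\label{lem:barrier}
Let $k$ be a positive nondecreasing $C^1$ function on $[0,T)$ with
\[
\max\{k',h\}\le\frac{k^3}{2\sigma^2}\quad\text{on }(0,T).
\]
Assume that either $T=\infty$, or $k(t)\to\infty$ as $t\uparrow T$.
Then $b\le k$ and $0\le q_x\le k^2/\sigma^2$ for $0<t<T$.
\end{lemma}

\begin{proof}
The function $w:=(p(t)x-u)/\delta$ satisfies $w_x=q$, $0\le w\le x/\delta$, and
\begin{equation}\label{eq:w}
w_t+\frac{\sigma^2}2w_{xx}-\frac12w_x^2+hx=rw .
\end{equation}
For $\bar w:=kx+k^2x^2/(2\sigma^2)$, the left side of \eqref{eq:w} equals
\[
\Big(k'+h-\frac{k^3}{\sigma^2}\Big)x+\frac{k}{\sigma^2}\Big(k'-\frac{k^3}{2\sigma^2}\Big)x^2\le0\le r\bar w .
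\]
We have $w\le\bar w$ at $x=0$, and for large $x$ uniformly in $t$.
If $T<\infty$, we also have $w\le\bar w$ for $t$ near $T$.
The maximum principle gives $w\le\bar w$ everywhere; when $T=\infty$, the discount $r>0$ takes the place of a terminal condition.
Comparing derivatives at $x=0$ gives $b\le k$.

The function $z:=q_x$ is bounded and nonnegative, and $\cL z=z^2+rz$.
The function $Z:=k^2/\sigma^2$ satisfies $Z'\le Z^2$, so
\[
\cL(z-Z)\ge(z+Z+r)(z-Z).
\]
At $x=0$ we have $z=b^2/\sigma^2\le Z$, and $z\le Z$ near $T$ if $T<\infty$.
A second application of the maximum principle gives $z\le Z$.
\end{proof}

By \eqref{eq:h}, $h\le C/\delta$ at all times.
We may therefore take $k$ to be the constant $C(\sigma^2/\delta)^{1/3}$.
With $\vartheta:=(\sigma\delta)^{2/3}$, this yields
\begin{equation}\label{eq:global}
b\le C\vartheta/\delta,\qquad 0\le q_x\le C/\vartheta\qquad\text{for all }t>0 .
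\end{equation}

\subsection{Estimates in terms of the surviving mass}

We assume $\delta\le\delta_0$ and define
\[
I(t):=\int_0^t\frac{\mathrm ds}{\eta(s)} .
\]
The next lemma assumes that $\eta$ lies above a line of slope $-1/\Gamma$.
It shows that the noise then contributes to output only through the sublinear power $\Gamma^{2/3}$.

\begin{lemma}\label{lem:noise}
Let $\Gamma>0$ and $0<T\le\bar T$ satisfy
\begin{equation}\label{eq:line}
T-t\le\Gamma\max\{\eta(t),\delta\}\qquad\text{for all }0\le t<T,
\end{equation}
and put $\Sigma(y):=\sigma^{1/3}\Gamma^{2/3}y^{-1/6}+\sigma y^{-1/2}$.
Then for all $t\in[0,t_\delta]$ with $t<T$,
\begin{equation}\label{eq:noise}
\bar T-t\le C\,\E\big[(1+X_0-cI(t))_+;\tau>t\big]+C\eta(t)\Sigma(T-t).
\end{equation}
The constants do not depend on $\Gamma$ or $T$.
\end{lemma}

\begin{proof}
\textit{Step 1. The barrier.}
By \eqref{eq:h} and \eqref{eq:line}, $h(t)\le C\Gamma/(T-t)$.
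Let
\[
k(t):=C_1\Big[\Big(\frac{\sigma^2\Gamma}{T-t}\Big)^{1/3}+\frac{\sigma}{\sqrt{T-t}}\Big].
\]
Then $k'\le k/(2(T-t))$ and $k^2\ge C_1^2\sigma^2/(T-t)$.
Hence Lemma \ref{lem:barrier} applies if $C_1\ge1$ is large.

Fix $t$ as in the statement, and write $y:=T-t$, $S:=\bar T-t$ and $\Sigma:=\Sigma(y)$.
Then $y\le S$ and
\begin{equation}\label{eq:kSigma}
k(t)\le k(t)^2\sqrt y/\sigma\le C\Sigma .
\end{equation}
For $0<s\le t$ let $\rho:=(T-s)/y\ge1$.
Since $\bar T-s=S+(\rho-1)y\le S\rho$, the definition of $k$ and \eqref{eq:QR} give
\begin{equation}\label{eq:rho}
k(s)\le k(t)\rho^{-1/3},\qquad Q(s)\le CS\rho .
\end{equation}

\textit{Step 2. The effect of exit.}
Let $B(s):=\int_0^sb\mu/\eta$.
We interpolate between the bounds $b\le k$ and $b\le Q/\eta$ so that the powers of $\rho$ cancel:
\[
b(s)\le k(s)^{3/4}\big(Q(s)/\eta(s)\big)^{1/4}\le C\Sigma^{3/4}S^{1/4}\eta(s)^{-1/4}.
\]
Since $\int_0^t\mu\eta^{-5/4}\dd s\le4\eta(t)^{-1/4}$, we obtain
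\begin{equation}\label{eq:B}
\eta(t)B(t)\le CS^{1/4}\big(\eta(t)\Sigma\big)^{3/4}.
\end{equation}

\textit{Step 3. The effect of diffusion.}
On $(0,t_\delta]$, equation \eqref{eq:h} gives $e^{-rs}h\ge cI'-B'$.
With this value of $c$, define
\[
U_s:=A_s-\big(A_0-cI(s)\big)_+-B(s),\qquad s\le t\wedge\tau .
\]
Then $U_0=0$ and $U_s\le A_s$.
By \eqref{eq:A} and Step 1, the drift of $U$ is nonpositive and its volatility is at most $k^2/\sigma$.
Let $M_n(s):=\E[(U_s)_+^n;\tau>s]$, so that $M_1\le Q$.
It\^o's formula and H\"older's inequality give, for $t'\le t$,
\[
M_9(t')\le\E(U_{t'\wedge\tau})_+^9\le36\int_0^{t'}\frac{k^4}{\sigma^2}M_7\dd s
\le36\int_0^{t'}\frac{k^4}{\sigma^2}Q^{1/4}M_9^{3/4}\dd s .
\]
The supremum of $M_9$ over $[0,t]$ is finite.
Taking this supremum and using \eqref{eq:rho} and \eqref{eq:kSigma}, we get
\[
M_9(t)^{1/4}\le36\int_0^t\frac{k^4}{\sigma^2}Q^{1/4}\dd s
\le C\,\frac{k(t)^4y}{\sigma^2}\,S^{1/4}\int_1^\infty\rho^{-13/12}\dd\rho
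\le C\Sigma^2S^{1/4}.
\]
Consequently
\begin{equation}\label{eq:M1}
M_1(t)\le M_9(t)^{1/9}\eta(t)^{8/9}\le CS^{1/9}\big(\eta(t)\Sigma\big)^{8/9}.
\end{equation}

\textit{Step 4. Conclusion.}
By \eqref{eq:QR} and the definition of $U$,
\[
cS\le e^{-rt}Q(t)=\E[A_t;\tau>t]\le\E\big[(A_0-cI(t))_+;\tau>t\big]+\eta(t)B(t)+M_1(t).
\]
Insert \eqref{eq:initial}, \eqref{eq:B} and \eqref{eq:M1}, and absorb the powers of $S$ by Young's inequality.
\end{proof}

\begin{proposition}\label{prop:key}
For $\delta\le\delta_0$ and $0\le t\le t_\delta$,
\[
Q(t)+\eta(t)I(t)\le C\omega(\eta(t)).
\]
\end{proposition}

\begin{proof}
Fix $t_0\in[0,t_\delta]$, and write $a:=\eta(t_0)$ and $\omega:=\omega(a)$.
By \eqref{def:omega},
\begin{equation}\label{eq:omegafacts}
\omega/a\ge R_0,\qquad \omega/a\ge\sigma/\sqrt\omega .
\end{equation}
In each step, $L\geq1$ is a large constant, and $C$ is independent of $L$ until $L$ has been chosen.

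\textit{Step 1. The bound on $Q$.}
We slide a line up until it touches the graph of $\eta$.
Let
\[
\Gamma:=L\omega/a,\qquad T:=\min_{0\le t\le t_\delta}\big(t+\Gamma\eta(t)\big).
\]
Then \eqref{eq:line} holds, including for $t>t_\delta$, where $T-t\le T-t_\delta\le\Gamma\delta$.
Also $T-t_0\le L\omega$.
In view of \eqref{eq:QR}, it suffices to show that $\bar T-T\le C\omega$.

We may assume $T<\bar T$.
Let $t$ attain the minimum, and put $y:=T-t=\Gamma\eta(t)$ and $S:=\bar T-t$, so that $0<y<S$.
We apply Lemma \ref{lem:noise} at $t$.
By \eqref{Kfacts} and the concavity of $K$, the expectation in \eqref{eq:noise} is at most
\[
\eta(t)+K(\eta(t))\le CK(\eta(t))\le C\Big(\omega+\frac{\eta(t)}{a}\,\omega\Big)=C\Big(\omega+\frac yL\Big).
\]
By \eqref{eq:omegafacts} we have $\sigma/\Gamma\le\sqrt\omega$, and so
\[
\eta(t)\Sigma(y)=y^{5/6}(\sigma/\Gamma)^{1/3}+y^{1/2}\sigma/\Gamma\le S^{5/6}\omega^{1/6}+S^{1/2}\omega^{1/2}.
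\]
Therefore $S\le C(\omega+S/L+S^{5/6}\omega^{1/6}+S^{1/2}\omega^{1/2})$.
For $L$ large this gives $\bar T-T\le S\le C\omega$.

\textit{Step 2. The bound on $I$.}
We may assume $t_0>0$.
Now take $T:=t_0$ and $\Gamma:=I(t_0)$.
Condition \eqref{eq:line} holds because $\eta$ is nonincreasing.
In the integral $\Gamma=\int_0^{t_0}\mathrm dt/\eta$, the times with $I(t)\le L\omega/a$ contribute at most $L\omega/a$.
So do the times with $t_0-t\le L\omega$, since $\eta\ge a$ on $[0,t_0]$.

Let $t$ be any other time, and put $y:=t_0-t$.
For $L$ large we have $cI(t)\ge1+K(a)/a$.
By \eqref{Kfacts}, the expectation in \eqref{eq:noise} is then at most $\omega$, so $y\le C\omega+C\eta(t)\Sigma(y)$.
Since $y>L\omega$, a large choice of $L$ gives $1/\eta(t)\le C\Sigma(y)/y$.
Adding the three contributions and using \eqref{eq:omegafacts},
\[
\Gamma\le C\frac\omega a+C\int_\omega^\infty\frac{\Sigma(y)}y\dd y
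\le C\frac\omega a+C\Sigma(\omega)
\le C\frac\omega a+C\Big(\frac\omega a\Big)^{1/3}\Gamma^{2/3}.
\]
Hence $a\Gamma\le C\omega$.
\end{proof}

\section{Existence and uniqueness}\label{sec:existence}

In this section $\delta$ and $\sigma$ are fixed, and constants may depend on them.

\begin{proof}[Proof of Theorem \ref{thm:exist}]
\textit{Step 1. Uniqueness.}
We use the monotonicity argument of Lasry and Lions \cite{LL}; cf.\ \cite{CLT}.
Let $p_1,p_2$ be equilibria with optimal controls $\alpha^1,\alpha^2$.
Adding $J_{p_1}(\alpha^1)\ge J_{p_1}(\alpha^2)$ and $J_{p_2}(\alpha^2)\ge J_{p_2}(\alpha^1)$ gives
\[
\int_0^\infty e^{-rt}(p_1-p_2)\big(D(p_1)-D(p_2)\big)\dd t\ge0 .
\]
Since $D$ is strictly decreasing, $p_1=p_2$ almost everywhere.

\textit{Step 2. A finite horizon.}
Let $p\in C([0,T];[0,1])$, extended by zero after $T$, and let $u,m,X$ correspond to this price.
For $y\in[0,1]$ set
\[
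G(y,t):=\int(y-u_x)_+m\dd x=\E\big(y-u_x(X_t,t)\big)_+-\big(y-u_x(0,t)\big)_+\big(1-\eta(t)\big).
\]
The function $y\mapsto G(y,t)-\delta D(y)$ increases with slope at least $\delta\gamma_0$.
It is negative at $0$ and nonnegative at $1$, so it has a unique zero $\tilde p(t)$.

By Lemmas \ref{lem:single} and \ref{lem:mass}, $G(y,\cdot)$ is continuous on $[0,T]$ and locally $\frac12$-H\"older on $(0,T]$.
On compact sets its moduli of continuity do not depend on $y$, $p$ or $T$.
The same is then true of $\tilde p$.
If $p_n\to p$ uniformly, the corresponding functions $u_x$ and feedbacks converge boundedly and locally uniformly.
The laws of $X$ then converge in total variation by Girsanov's theorem.
Thus $p\mapsto\tilde p$ is continuous and compact, and Schauder's theorem provides a fixed point $p$.
It satisfies (iii) on $[0,T]$.
Moreover $p>0$ there, because the zero $\tilde p(t)$ is never $0$.

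\textit{Step 3. Positivity.}
We claim that this fixed point satisfies $p>u_x(0,\cdot)$ on $(0,T]$.
The inequality holds at $T$, where $u=0$.
If it fails somewhere, let $t_0\in(0,T)$ be the last time of equality.
Lemma \ref{lem:price} applies on $(t_0,T)$.
Since $b(t_0)=0$ and $\mu$ is bounded near $t_0$, equation \eqref{eq:h} shows that $h\ge c>0$ on some interval $(t_0,t_1]$.
For the process started from $x$ at time $t_0$, equation \eqref{eq:q} gives
\[
q(x,t_0)\ge\E\int_{t_0}^{t_1\wedge\tau}e^{-r(t-t_0)}h(t)\dd t\ge c'\,\PP(\tau>t_1)\ge c''x\qquad(0<x<1).
\]
The last inequality follows by comparison with a Brownian motion with drift $-1/\delta$.
On the other hand, $u$ is $C^{2,1}$ up to the boundary near $(0,t_0)$, and (i) gives $\sigma^2u_{xx}(0,t_0)=-\delta b(t_0)^2=0$.
Hence $q(x,t_0)=o(x)$ as $x\to0$, a contradiction.

\textit{Step 4. The infinite horizon.}
Along a sequence $T\to\infty$, the fixed points converge locally uniformly on $[0,\infty)$.
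By Step 3 and the continuity properties used in Step 2, the limit is a regular equilibrium.
Lemma \ref{lem:price} now applies on $(0,\infty)$.
If $b(t_0)=0$ for some $t_0>0$, the argument of Step 3 gives the same contradiction.
Thus $q\ge b>0$ for $t>0$.

\textit{Step 5. Comparison with monopoly.}
The feedback $q^M=(1-u^M_x)/\delta$ is bounded and nondecreasing.
It satisfies the differential equation and the boundary condition in \eqref{eq:q}, with its own drift and with $r/\delta$ in place of $h$.
Since $p'\ge0$ and $p\le1$, we have $h\le r/\delta$.
The bounded function $v:=q-q^M$ therefore satisfies
\[
\cL v\ge(r+q^M_x)v,\qquad \sigma^2v_x=(q+q^M)v\quad\text{at }x=0 .
\]
The maximum principle for this Robin problem gives $v\le0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Write $\Delta:=\sup_t|p(t)-p_H(t)|$ and $\lambda(t):=e^{-rt}p(t)$, so that $\lambda'=-\delta e^{-rt}h$.
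By \eqref{demand} and \eqref{hotelling}, $2t_*\le T_H\le C$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textit{Step 1. The upper bound.}
By \eqref{eq:h}, $h\le C/\eta$.
By \eqref{eq:Q} and the bound $b\le Q/\eta$,
\[
\Big(\frac{e^{-rt}Q}{\eta}\Big)'=-e^{-rt}h+e^{-rt}\,\frac\mu\eta\Big(\frac Q\eta-b\Big)\ge-e^{-rt}h .
\]
Thus $-C\delta I'\le\lambda'\le\delta(e^{-rt}Q/\eta)'$.
Integrating up to $t_\delta$, where $\eta=\delta$, gives
\[
-C\delta I(t_\delta)\le\lambda(t_\delta)-\lambda(t)\le Q(t_\delta),\qquad 0\le t\le t_\delta .
\]
By Proposition \ref{prop:key}, $|\lambda(t)-\lambda(t_\delta)|\le C\omega(\delta)$ on $[0,t_\delta]$.
For $t\ge t_\delta$ we have $0\le1-p(t)\le Q(t_\delta)/\gamma_0\le C\omega(\delta)$.
Together these estimates give
\begin{equation}\label{eq:shifted}
\sup_{t\ge0}\big|p(t)-\min\{1,e^{r(t-t_\delta)}\}\big|\le C\omega(\delta).
\end{equation}

It remains to locate $t_\delta$.
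Let $\Phi(T):=\int_0^TD(e^{-rs})\dd s$.
Then
\[
\Phi(T_H)=R_0=R(t_\delta)+\int_0^{t_\delta}D(p(t))\dd t .
\]
By \eqref{eq:shifted} and \eqref{eq:QR}, $|\Phi(T_H)-\Phi(t_\delta)|\le C\omega(\delta)$.
Since $\Phi'\ge c$ on $[t_*,\infty)$, we get $|t_\delta-T_H|\le C\omega(\delta)$.
With \eqref{eq:shifted}, this proves $\Delta\le C\omega(\delta)$.

\textit{Step 2. The lower bound due to noise.}
Recall that $\vartheta=(\sigma\delta)^{2/3}$, and take $\delta_0$ so small that $2\vartheta<T_H$.
Since $|Q-Q_H|\le\gamma_1\Delta$,
\begin{equation}\label{eq:atTH}
Q(T_H)+R(T_H)\le C\Delta,\qquad Q(T_H-\vartheta)\ge c\vartheta-C\Delta .
\end{equation}

We first show that the population cannot collapse in a time of order $\vartheta$:
\begin{equation}\label{eq:harnack}
\eta(T_H-\vartheta)\le C\eta(T_H+\vartheta).
\end{equation}
Let $\xi_s:=X_{T_H-2\vartheta+\vartheta s}/(\sigma\sqrt\vartheta)$.
Until it is absorbed, $\xi$ has unit volatility, and by \eqref{eq:global} its drift lies in $[-C(1+\xi),0]$.
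Condition on $\xi_0$.
By comparison with Brownian motion, $\xi$ survives until $s=1$ with probability at most $\min\{1,\xi_0\}$.
The diffusion with drift $-C(1+\xi)$ reaches $[1,\infty)$ before $0$ with probability at least $c\min\{1,\xi_0\}$, as its scale function shows.
It then survives three more units of time with probability at least $c$.
By comparison, $\xi$ survives until $s=3$ with probability at least $c\min\{1,\xi_0\}$.
Taking expectations proves \eqref{eq:harnack}.

By \eqref{eq:Q}, $rQ-Q'\ge c\eta/(\eta+\delta)$.
Integrating over $[T_H,T_H+\vartheta]$ and using \eqref{eq:atTH}, we find
\[
\frac{\eta(T_H+\vartheta)}{\eta(T_H+\vartheta)+\delta}\le\frac{C\Delta}{\vartheta}.
\]
If the right side exceeds $\frac12$, then $\Delta\ge c\vartheta$.
Otherwise $\eta(T_H+\vartheta)\le C\delta\Delta/\vartheta$, and by \eqref{eq:harnack} the same bound holds for $\eta(T_H-\vartheta)$.
Equation \eqref{eq:Q} also gives $-Q'\le C\eta/\delta+b\mu$.
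Integrating over $[T_H-\vartheta,T_H]$ and using \eqref{eq:global},
\[
Q(T_H-\vartheta)\le Q(T_H)+C\,\frac\vartheta\delta\,\eta(T_H-\vartheta)\le C\Delta .
\]
By \eqref{eq:atTH}, $\Delta\ge c\vartheta$ in this case as well.

\textit{Step 3. The lower bound due to large producers.}
By \eqref{eq:A}, the process $A_t-\lambda(t)/\delta$, stopped at $\tau$, is a martingale.
Since $e^{-rt}p_H$ is constant on $[0,T_H]$, the oscillation of $\lambda$ there is at most $2\Delta$.
By \eqref{eq:global} and Step 2, $0\le A_\tau\le C\Delta/\delta$.
Hence $f(t):=\E[A_t\one_{t<\tau}\mid X_0]$ satisfies $|f(t)-A_0|\le C\Delta/\delta$ on $[0,T_H]$.
The budget identity now gives
\[
X_0=\E[X_{T_H}\mid X_0]+\int_0^{T_H}e^{rt}f(t)\dd t\le\E[X_{T_H}\mid X_0]+Cf(T_H)+\ell,
\qquad \ell:=C\Delta/\delta .
\]
By \eqref{eq:atTH}, $\E(X_0-\ell)_+\le R(T_H)+CQ(T_H)\le C\Delta$.
Then \eqref{Kfacts} gives $K(\delta)\le C\Delta$.
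With Step 2, this proves $\omega(\delta)\le C\Delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:N}]
Suppose that each competitor of firm $i$ has mean output $Q(t)$.
By independence, the payoff of firm $i$ is $J_p(\alpha^i)$, with
\[
\delta=\frac2N,\qquad p=1-\frac{N-1}NQ .
\]
This $p$ might be negative.
However, $J_p\le J_{p_+}$, with equality at the optimal feedback for $p_+$, because that feedback vanishes when $p\le0$.
This feedback is therefore the unique best response.
In a symmetric equilibrium, it follows that $Q=0$ almost everywhere on $\{p\le0\}$, and so this set is null.

Symmetric Nash equilibria thus correspond exactly to equilibria of \eqref{system} with the demand function $D_N(p):=\frac N{N-1}(1-p)$.
Theorems \ref{thm:exist} and \ref{thm:main} apply with $\gamma_0=1$ and $\gamma_1=2$, uniformly in $N$.
The expected price $1-Q$ differs from $p$ by $O(1/N)$.
By \eqref{hotelling}, the Hotelling prices for $D_N$ and $D$ also differ by $O(1/N)$.
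Both errors are $o((\sigma/N)^{2/3})$.
Finally, $K(1/N)\le K(2/N)\le2K(1/N)$, and
\[
e^{-1}K(1/N)\le\frac1N\,\E\max_{i\le N}X_0^i=\int_0^1x^*(a)(1-a)^{N-1}\dd a\le2K(1/N).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:limit}}\label{sec:limit}

Here constants may depend on $\sigma$.
Let $\alpha^\delta$ denote the equilibrium control.

\begin{proof}[Proof of Theorem \ref{thm:limit}]
\textit{Step 1. The effort is bounded.}
By \eqref{eq:w}, $\cL w-rw=-hx-q^2/2$.
Since $0\le w\le x/\delta$, It\^o's formula and \eqref{eq:h} give
\[
\frac12\cE(\alpha^\delta)=\E w(X_0,0)-\int_0^\infty e^{-rt}hR\dd t
\le\E w(X_0,0)+\int_0^\infty\frac{Rb\mu}{\eta+\delta\gamma}\dd t .
\]
The first term is at most $C(1+\E X_0^2)$ by \eqref{eq:initial}.
On $[0,t_\delta]$ we use $b\le Q/\eta$, \eqref{eq:QR} and Proposition \ref{prop:key}.
This part of the integral is at most $C\int_0^1(\omega(a)/a)^2\dd a$, which is finite by Hardy's inequality, because $x^*\in L^2(0,1)$.
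After $t_\delta$ we have $R\le C\omega(\delta)$ and $b\le C\omega(\delta)/\delta$, and $\mu$ has total mass at most $\delta$.
This part is at most $C\omega(\delta)^2/\delta$, which is bounded because $K(\delta)^2\le\delta\,\E X_0^2$.
Hence $\sup_{\delta\le\delta_0}\cE(\alpha^\delta)<\infty$.

\textit{Step 2. Compactness.}
Let $T<T_H$.
By Section \ref{sec:main}, $t_\delta\to T_H$ and $Q_\delta\to Q_H$ uniformly.
Proposition \ref{prop:key} then bounds $\eta_\delta$ below on $[0,T]$, uniformly for small $\delta$.
By \eqref{eq:h}, $h_\delta$ is bounded above there.
Apply Lemma \ref{lem:barrier} with $k=C_T+\sigma/\sqrt{T-t}$.
Since $T$ is arbitrary, $b_\delta$ and $(q_\delta)_x$ are bounded for $0<t\le T$, for every $T<T_H$.

By Lemma \ref{lem:mass}, the functions $\mu_\delta$ are locally bounded and equicontinuous on $(0,T_H)$.
Thus $h_\delta$ is locally bounded, and by \eqref{eq:w} so is $(w_\delta)_t$.
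By interpolation, the functions $q_\delta=(w_\delta)_x$ are locally equicontinuous on $[0,\infty)\times(0,T_H)$.
Every sequence $\delta\to0$ therefore has a subsequence along which $q_\delta$, $\eta_\delta$ and $\mu_\delta$ converge locally uniformly.
By \eqref{eq:h}, so does $h_\delta$.
Denote the limits of $q_\delta$, $\eta_\delta$ and $h_\delta$ by $q_H$, $\eta_H$ and $h_H$.

The feedback $q_H$ is Lipschitz in $x$, uniformly for $t\le T<T_H$.
It generates a process $X^H$ and a control $\alpha^H$ on $[0,T_H)$.
Extend all feedbacks to $x<0$ by their boundary values, and drive all processes by the same $(X_0,W)$.
By Gronwall's lemma, the unstopped processes converge almost surely, uniformly on each $[0,T]$.
The limit process almost surely crosses zero immediately upon hitting it, and its hitting time has no atoms in $[0,T_H)$.
Hence, for each $t\in(0,T_H)$, the survival indicators converge and $\alpha_t^\delta\to\alpha_t^H$ almost surely.
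Since $\alpha^\delta_t\le C_T(1+X_0+\sigma|W_t|)$, we get $\E\alpha^H_t=Q_H(t)$.

By \eqref{budget}, $\E X^H_t\to0$ as $t\uparrow T_H$, and $\int_0^{T_H}\alpha^H_t\dd t$ is finite almost surely.
So $X^H$ extends continuously to $T_H$ with the value $0$, and $\alpha^H\in\cA_H$.
By Fatou's lemma and Step 1, along the subsequence,
\begin{equation}\label{eq:fatou}
\cE(\alpha^H)\le\liminf\cE(\alpha^\delta)<\infty .
\end{equation}

\textit{Step 3. Selection.}
We have $(p_\delta-p_H)(Q_\delta-Q_H)\le0$.
Also $e^{-rt}p_H\le e^{-rT_H}$, with equality where $Q_H>0$.
Therefore
\[
\int_0^\infty e^{-rt}p_\delta(Q_\delta-Q_H)\dd t\le\int_0^\infty e^{-rt}p_H(Q_\delta-Q_H)\dd t
\le e^{-rT_H}\Big(\int_0^\infty Q_\delta\dd t-R_0\Big)\le0 .
\]
Let $\alpha\in\cA_H$ have finite effort, state $X$ and exit time $\tau$.
The last inequality and \eqref{eq:verify} give
\begin{equation}\label{eq:pyth}
\E\int_0^\tau e^{-rt}\big(\alpha_t-q_\delta(X_t,t)\big)^2\dd t\le\cE(\alpha)-\cE(\alpha^\delta).
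\end{equation}
In particular $\cE(\alpha^\delta)\le\inf_{\cA_H}\cE$.
By \eqref{eq:fatou}, $\alpha^H$ is a minimizer and $\cE(\alpha^\delta)\to\cE(\alpha^H)$.

If $\alpha$ is any minimizer, the right side of \eqref{eq:pyth} tends to zero.
Fatou's lemma then gives $\alpha_t=q_H(X_t,t)$ for almost every $t<\tau$, so the minimizer is unique.
For $0<t<T_H$ the law of $X_t^H$ charges every interval of $(0,\infty)$.
The continuous function $q_H$ is therefore independent of the subsequence.
It determines $\eta_H$, and hence $h_H$ through \eqref{eq:h}.
This proves (a).

Now take $\alpha=\alpha^H$ in \eqref{eq:pyth}.
By Girsanov's theorem, the relative entropy of the law of $X^H$ with respect to the equilibrium law is at most $e^{rT_H}/(2\sigma^2)$ times the left side.
Pinsker's inequality completes the proof of (b).

\textit{Step 4. The extinction law.}
Passing to the limit in Proposition \ref{prop:key} gives $\omega(\eta_H(t))\ge cQ_H(t)\ge c(T_H-t)$.
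If $\E X_0^3<\infty$, then $\omega(a)\le Ca^{2/3}$, which gives the lower bound in (c).
For the upper bound we may assume $y:=T_H-t\le T_H/2$.
Comparing with Brownian motion on $[t-y,t]$, we find
\[
\eta_H(t)\le\frac{\E X^H_{t-y}}{\sigma\sqrt y}=\frac1{\sigma\sqrt y}\int_{T_H-2y}^{T_H}Q_H\dd s\le Cy^{3/2}.\qedhere
\]
\end{proof}

\appendix

\section{The problem of a single producer}\label{app}

Facts of the following kind are standard; cf.\ \cite{GM,GS,CLT}.
We give the versions used above.

\begin{lemma}\label{lem:single}
Let $p:[0,\infty)\to[0,1]$ be measurable.
The value function $u$ solves \eqref{system}(i) almost everywhere and satisfies
\[
0\le u\le\min\Big\{x,\frac1{2r\delta}\Big\},\qquad0\le u_x\le1,\qquad-\frac1{\delta\sigma^2}\le u_{xx}\le0 .
\]
The function $u_x$ is $\frac12$-H\"older in $t$, uniformly in $x$ and $p$.
If $p_n\to p$ in $L^1_{\rm loc}$, then $u_n$ and $(u_n)_x$ converge locally uniformly to $u$ and $u_x$.
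If $\alpha^*$ is the control generated by the feedback $q$, then every control $\alpha$, with state $X$ and exit time $\tau$, satisfies
\begin{equation}\label{eq:verify}
J_p(\alpha^*)-J_p(\alpha)\ge\frac\delta2\,\E\int_0^\tau e^{-rt}\big(\alpha_t-q(X_t,t)\big)^2\dd t .
\end{equation}
\end{lemma}

\begin{proof}
First let $p$ be smooth and vanish for large $t$.
Replace $\delta q^2/2$ in (i) by $H(p-u_x)$, where $H(y):=\max_{0\le a\le1/\delta}(ay-\delta a^2/2)$.
Since $H$ is globally Lipschitz, the Dirichlet problem has a classical solution that vanishes for large $t$ and has bounded derivatives $u_t,u_x,u_{xx}$ \cite[Chapters IV and V]{LSU}.
Comparison with $0$, $x$ and $1/(2r\delta)$ gives the bounds on $u$, and so $0\le u_x(0,t)\le1$.
The maximum principle for the differentiated equation gives $0\le u_x\le1$.
The truncation in $H$ is therefore inactive.

The function $\zeta:=u_{xx}$ solves $\cL\zeta=(r+q_x)\zeta$ in the strong sense.
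Its boundary values are $-\delta b^2/\sigma^2\in[-1/(\delta\sigma^2),0]$.
The maximum principle gives $\zeta\le0$.
Hence $q_x\ge0$, and a second application gives $\zeta\ge-1/(\delta\sigma^2)$.
The equation now bounds $u_t$, and interpolation gives the H\"older bound on $u_x$.

For general $p$, approximation and the Arzel\`a--Ascoli theorem yield a solution with the same bounds.
Since $u_x$ is bounded and uniformly continuous, It\^o's formula applies to $e^{-rt}u(X_t,t)$ by mollification.
Combined with the inequality
\[
\frac{y_+^2}{2\delta}-\Big(ay-\frac\delta2a^2\Big)\ge\frac\delta2\Big(a-\frac{y_+}\delta\Big)^2\qquad(a\ge0),
\]
whose two sides vanish at $a=y_+/\delta$, it gives \eqref{eq:verify} and identifies the solution with the value function.
The same identification applies to every limit point of $(u_n)$, which proves the convergence statement.
\end{proof}

\begin{lemma}\label{lem:mass}
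In the setting of Lemma \ref{lem:single}, $\eta$ is positive, and $\eta(t)\to1$ as $t\to0$, uniformly in $p$.
On $(0,\infty)$ it is $C^1$, with $\mu=\frac{\sigma^2}2m_x(0,\cdot)$.
If $0<t_1<t_2<t_3$, a H\"older norm of $\mu$ on $[t_2,t_3]$ is bounded in terms of $\sigma$, the $t_i$, and bounds for $q$ and $q_x$ on $[0,1]\times[t_1,t_3]$.
\end{lemma}

\begin{proof}
The first assertion follows by comparison with a Brownian motion with drift $-1/\delta$.
Equation \eqref{system}(ii) can be written as $m_t-\frac{\sigma^2}2m_{xx}-qm_x-q_xm=0$.
Its coefficients are bounded, $m$ vanishes at $x=0$, and $m(\cdot,t)$ has mass at most one.
Local boundedness, the local $W^{2,1}_n$ estimate up to the boundary with $n>3$, and the parabolic Sobolev embedding \cite[Chapters II--IV]{LSU} bound a H\"older norm of $m_x$ on $[0,\frac12]\times[t_2,t_3]$ in terms of the stated quantities.
These estimates hold first for smooth data, and then in general by approximation.
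Integrating (ii) in $x$ gives the formula for $\mu$.
\end{proof}

\end{document}
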